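\documentclass[aps,amsmath,amssymb,onecolumn,prl]{revtex4-2}
\usepackage{amsthm,bm,hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\bE}{\bm{\mathcal{E}}}
\newcommand{\bP}{\bm{\mathcal{P}}}
\newcommand{\Post}{{\bf JM}_{\rm post}}
\newcommand{\Bal}{{\bf JM}_{\rm pre}^{\rm bal}}
\newcommand{\Uni}{{\bf JM}_{\rm pre}^{\rm unital}}
\newcommand{\Pre}[1]{{\bf JM}_{\rm pre}^{(#1)}}

\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Sharp no-go theorems on simulating complementary instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uncertainty principle involves two measurements, so its signatures should resist simulation by one.
Hsieh, Song and Chen recently proved this for complementary rank-one projective instruments, even when the simulator may use quantum post-processing or unital pre-processing.
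For the Pauli pair, their proof tolerates white noise up to about $0.1365$.
Here we ask: {\em How much noise can such a no-go theorem tolerate?}
For any two mutually unbiased bases in dimension $d$, with noise levels $\epsilon_0$ and $\epsilon_1$, we prove that a simulation exists if and only if $\epsilon_0+\epsilon_1+2\sqrt{\epsilon_0\epsilon_1}/d\ge1$.
For equal noise the threshold is $d/(2d+2)$, which is $1/3$ for the Pauli pair.
It lies strictly above the point where the outcome statistics become jointly measurable.
Every complementary pair of bases with largest squared overlap $c$ tolerates noise $1/2-1/[d(1-c)]$, and none tolerates $1/2$.
We also obtain noise-robust no-go theorems without the rank-one assumption and without unitality.
In particular, arbitrary pre-processing can reproduce a complementary pair of bases only by doubling the dimension.
\end{abstract}

\maketitle

\section{Introduction}
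Quantum theory contains measurements that cannot be carried out together.
This form of the uncertainty principle is needed for Bell nonlocality and steering, and it gives advantages in many information tasks~\cite{Guhne,Invitation}.
A complete description of a measurement, called an {\em instrument}, specifies both the outcome and the state left behind.
Several notions of compatibility have been developed at this level~\cite{HMR,Mitra,Buscemi,LS}, along with ways of simulating instruments by simpler devices~\cite{Khandelwal,Sekatski,Kim}.

Recently, Hsieh, Song and Chen~\cite{HSC} asked whether one instrument can imitate two if it is helped by a channel that depends on the chosen setting.
They proved that it cannot when the two targets are complementary and rank-one projective.
The channel may act after the instrument, or it may be unital and act before it.
For the Pauli $Z$ and $X$ instruments, both statements were shown to survive white noise of strength $\epsilon<2/(9+4\sqrt2)\approx0.1365$.
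No matching simulation was given, and no noise bound was given for other pairs.
This leaves a quantitative question:
\begin{center}
{\em Exactly how much noise does it take for one instrument to imitate two?}
\end{center}
A partial answer follows from earlier work.
A simulation by post-processing makes the outcome statistics jointly measurable~\cite{Buscemi}, so Busch's criterion~\cite{Busch} raises the Pauli bound to $1-1/\sqrt2\approx0.2929$.
For mutually unbiased bases in dimension $d$, the same argument gives $\sqrt d/(2\sqrt d+2)$~\cite{CHT12,CHT19,DSFB}.
To our knowledge, these are the best bounds available, and they make no use of the post-measurement state.
The closest exact result that does use it is due to Mu\~noz-Moller, Lepp\"aj\"arvi and Heinosaari~\cite{MLH}.
They found when a qubit instrument is compatible with a noisy observable in the same or an unbiased basis, for a different family of noisy instruments.

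In this work, we answer the question for all pairs of mutually unbiased bases, in every dimension and for unequal noise levels (Result~\ref{R:exact}).
The threshold is the same for post-processing and for unital pre-processing, and it strictly exceeds the bounds above.
We then show that every complementary pair of bases whose overlaps stay away from one has threshold $1/2-O(1/d)$, where $1/2$ is the largest possible value (Result~\ref{R:all}).
Next, we extend the no-go theorems to projective instruments of any rank (Result~\ref{R:rank}).
Finally, we drop unitality.
We find the least dimension that arbitrary pre-processing needs (Result~\ref{R:memory}), and we show that for the Pauli pair non-unital qubit channels do not change the threshold (Result~\ref{R:nonunital}).

\section{Results}
\subsection{Noisy projective instruments}
Let $S$ be a system of finite dimension $d\ge2$.
An instrument is a finite set of completely positive maps whose sum is a channel.
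We write $\bE=\{\mathcal{E}_{a|x}\}_{a,x}$ for a pair of instruments on $S$, with setting $x=0,1$ and outcome $a$.
Let $\{P_a\}_{a=1}^n$ and $\{Q_b\}_{b=1}^n$ be two sets of non-zero orthogonal projectors, each summing to $\id$.
For $\epsilon_0,\epsilon_1\in[0,1]$, the noisy pair $\bP^{(\epsilon_0,\epsilon_1)}$ is given by
\begin{align}\label{Eq:noisy}
\mathcal{P}_{a|0}(\rho)=(1-\epsilon_0)P_a\rho P_a+\epsilon_0\tr(\rho)\frac{\id}{nd},\qquad
\mathcal{P}_{b|1}(\rho)=(1-\epsilon_1)Q_b\rho Q_b+\epsilon_1\tr(\rho)\frac{\id}{nd}.
\end{align}
That is, with probability $\epsilon_x$ the device returns a random outcome and the maximally mixed state.
We abbreviate $\bP^{(\epsilon)}=\bP^{(\epsilon,\epsilon)}$.
For the Pauli $Z$ and $X$ bases, this is the noisy pair of Ref.~\cite{HSC}.

Except in Result~\ref{R:rank}, the projectors have rank one.
Then $n=d$, $P_a=\proj{p_a}$ and $Q_b=\proj{q_b}$, and we set
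\begin{align}
c_{ab}=|\langle p_a|q_b\rangle|^2,\qquad c=\max_{a,b}c_{ab}\ge 1/d .
\end{align}
Two instruments are {\em complementary}~\cite{HSC} if no non-zero completely positive map lies below an element of each, in the completely positive order.
The noiseless maps in Eq.~\eqref{Eq:noisy} have one Kraus operator each, so $\bP^{(0)}$ is complementary exactly when $P_a\neq Q_b$ for all $a,b$.
For two bases this means $c<1$.
The bases are {\em mutually unbiased} if $c=1/d$, that is, if every $c_{ab}$ equals $1/d$.

\subsection{Simulation by a single instrument}
Following Ref.~\cite{HSC}, consider one instrument $\{\mathcal{G}_\lambda\}_\lambda$, conditional probabilities $P(a|x,\lambda)$, and channels $\mathcal{M}_x$ or $\mathcal{N}_x$.
Simulations by post-processing and by pre-processing take the forms
\begin{align}
\mathcal{E}_{a|x}&=\sum_\lambda P(a|x,\lambda)\,\mathcal{M}_x\circ\mathcal{G}_\lambda\quad\forall\,a,x,\label{Eq:post}\\
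\mathcal{E}_{a|x}&=\sum_\lambda P(a|x,\lambda)\,\mathcal{G}_\lambda\circ\mathcal{N}_x\quad\forall\,a,x.\label{Eq:pre}
\end{align}
We call the quantum system passed between the instrument and the channel the {\em memory}.
We write $\bE\in\Post$ if Eq.~\eqref{Eq:post} holds with a memory of any finite dimension.
This coincides with the q-compatibility of Ref.~\cite{Buscemi} (see Appendix A).

Equation~\eqref{Eq:pre} needs a restriction, since $\mathcal{N}_x$ could otherwise write $x$ into the memory.
We use three:
\begin{itemize}
\item $\Uni$: the memory is $S$ and both $\mathcal{N}_x$ are unital, as in Ref.~\cite{HSC}.
\item $\Bal$: the memory has any finite dimension, and the channels are {\em balanced}, meaning $\mathcal{N}_0(\id)=\mathcal{N}_1(\id)$.
\item $\Pre{D}$: the channels are arbitrary, and the memory has dimension at most $D$.
\end{itemize}
Balance says that a maximally mixed input reveals nothing about $x$ to the instrument.
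Both $\Bal$ and $\Pre{d}$ contain $\Uni$.

\subsection{Exact threshold for mutually unbiased bases}
Our main result decides simulability for every noise level.

\begin{result}\label{R:exact}
For any two mutually unbiased bases in dimension $d\ge2$, each of the statements $\bP^{(\epsilon_0,\epsilon_1)}\in\Post$, $\bP^{(\epsilon_0,\epsilon_1)}\in\Bal$ and $\bP^{(\epsilon_0,\epsilon_1)}\in\Uni$ is equivalent to
\begin{align}\label{Eq:region}
\epsilon_0+\epsilon_1+\frac{2}{d}\sqrt{\epsilon_0\epsilon_1}\ge1 .
\end{align}
In particular, $\bP^{(\epsilon)}$ can be simulated if and only if $\epsilon\ge d/(2d+2)$.
\end{result}
See Supplemental Material II for the proof.
For the Pauli pair, the interval $0\le\epsilon<0.1365$ of Ref.~\cite{HSC} thus becomes $0\le\epsilon<1/3$, and it cannot be enlarged further.

The optimal simulator is simple (Appendix B).
On the boundary of Eq.~\eqref{Eq:region}, its instrument has outcomes $(a,b)$ and Kraus operators
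\begin{align}\label{Eq:Kraus}
K_{ab}=\frac{\sqrt{\epsilon_1}\,P_a+\sqrt{\epsilon_0}\,Q_b}{\sqrt d},
\end{align}
and its channel dephases $S$ in the $x$-th basis.
The dephasing can be applied before or after the instrument.
Hence a memory larger than $S$ gives no advantage here.

The boundary of Eq.~\eqref{Eq:region} is also Cerf's trade-off curve for asymmetric universal cloning~\cite{Cerf}.
The operators $K_{ab}^2$ form the joint measurement obtained by measuring the two clones, a known way to make noisy measurements compatible~\cite{HSTZ,DFK}.
That strategy is not optimal for the outcome statistics alone.
Result~\ref{R:exact} shows that it becomes optimal once the post-measurement states must be reproduced too.

\subsection{Post-measurement states carry a signature that outcomes miss}
Discarding the quantum output of $\bP^{(\epsilon)}$ leaves the measurements $\{(1-\epsilon)P_a+\epsilon\id/d\}_a$ and $\{(1-\epsilon)Q_b+\epsilon\id/d\}_b$.
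For mutually unbiased bases, these are jointly measurable if and only if $\epsilon\ge\sqrt d/(2\sqrt d+2)$~\cite{CHT12,CHT19,DSFB}.
Therefore, throughout the non-empty interval
\begin{align}\label{Eq:window}
\frac{\sqrt d}{2\sqrt d+2}\le\epsilon<\frac{d}{2d+2},
\end{align}
one measurement reproduces all outcome statistics, yet Result~\ref{R:exact} forbids a simulation of the instruments.
No argument that discards the quantum output can reach this interval.
Appendix D gives a linear inequality that holds on all of $\Post$, with no assumption on the noise, and is violated in the whole interval.

\subsection{Near-optimal no-go theorem for every complementary pair of bases}
{\em Does this robustness depend on the bases being unbiased?}
In large dimension it hardly does.
For $c<1$, define
\begin{align}\label{Eq:kappa}
\kappa=\frac{1}{1-c}-\frac{1}{d-1}.
\end{align}
Then $\kappa\ge1$, with equality exactly for mutually unbiased bases.

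\begin{result}\label{R:all}
Let $\bP^{(0)}$ be rank-one and complementary.
If $\bP^{(\epsilon_0,\epsilon_1)}\in\Post\cup\Bal$, then
\begin{align}\label{Eq:general}
(d-1)(\epsilon_0+\epsilon_1)+\kappa\left(\sqrt{\epsilon_0}+\sqrt{\epsilon_1}\right)^2\ge d .
\end{align}
Hence $\bP^{(\epsilon)}$ lies in neither set if $\epsilon<d/(2d-2+4\kappa)$, and in particular if
\begin{align}\label{Eq:half}
\epsilon\le\frac12-\frac{1}{d(1-c)} .
\end{align}
Conversely, $\bP^{(\epsilon)}$ lies in both sets for every $\epsilon\ge1/2$.
\end{result}
See Supplemental Material II for the proof.
The converse comes from the usual strategy of guessing the setting in advance~\cite{Invitation}, which here uses an enlarged memory (Appendix C).
Thus the threshold of any complementary pair of bases is within $1/[d(1-c)]$ of $1/2$.

\subsection{No-go theorem for projective instruments of any rank}
We now allow projectors of any rank, and we do not assume complementarity.
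Writing $\|\cdot\|$ for the operator norm, define
\begin{align}\label{Eq:h}
h=\min_b\frac1n\sum_{a=1}^n\big\|(\id-P_a)Q_b\big\|^{-2}\in[1,\infty].
\end{align}

\begin{result}\label{R:rank}
Suppose the sets $\{P_a\}_a$ and $\{Q_b\}_b$ are different.
Then $h<\infty$, and $\bP^{(\epsilon_0,\epsilon_1)}\in\Post\cup\Bal$ implies
\begin{align}\label{Eq:rank}
1-\epsilon_1\le h\left(\sqrt{\epsilon_0}+\sqrt{\epsilon_1/d}\right)^2 .
\end{align}
Hence $\bP^{(\epsilon)}$ lies in neither set if $\epsilon<\big[1+h(1+1/\sqrt d)^2\big]^{-1}$.
\end{result}
See Supplemental Material III for the proof.
Two noiseless projective instruments can therefore be simulated only when they agree up to relabelling.
For post-processing, this noiseless statement also follows from the results of Lepp\"aj\"arvi and Sedl\'ak on L\"uders instruments~\cite{LS}.
Result~\ref{R:rank} adds an explicit noise tolerance and covers pre-processing.

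As an example, take non-trivial measurements on two different subsystems of $S$.
Then $h=1$, so the tolerance tends to $1/2$ as $d$ grows, although the two measurements commute.
The reason is that each ideal instrument leaves the other subsystem undisturbed.
Beyond rank one, exclusion from $\Post$ therefore need not indicate non-commutativity.

\subsection{No-go theorem for arbitrary pre-processing}
We return to two bases and let the channels $\mathcal{N}_x$ be arbitrary.
To compare any pair $\bE$ with the ideal one, we use the average fidelity
\begin{align}
F(\bE)=\frac{1}{2d}\sum_a\tr\big[P_a\mathcal{E}_{a|0}(P_a)\big]+\frac{1}{2d}\sum_b\tr\big[Q_b\mathcal{E}_{b|1}(Q_b)\big].
\end{align}
This is the probability that a random basis state produces both the correct outcome and the correct output state.
The ideal pair has $F=1$.

\begin{result}\label{R:memory}
Let $d\le D\le2d$. Every $\bE\in\Pre{D}$ satisfies
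\begin{align}\label{Eq:memory}
F(\bE)\le1-\frac{2d-D}{2d}\left(1-\sqrt c\right).
\end{align}
For mutually unbiased bases, the bound is attained for every such $D$.
If $\bP^{(0)}$ is rank-one and complementary, then $\bP^{(0)}\in\Pre{D}$ if and only if $D\ge2d$.
\end{result}
See Supplemental Material IV for the proof.
Dimension $2d$ is what the trivial simulation uses when it stores the system together with the bit $x$.
For complementary pairs, not one level of this memory can be saved.
The result also tolerates noise of any kind, since mixing $\bP^{(0)}$ with an arbitrary pair of weight $\epsilon$ leaves $F\ge1-\epsilon$.

\subsection{Non-unital channels barely change the threshold}
Finally, we keep the memory dimension equal to $d$ and ask whether non-unital channels can beat Result~\ref{R:exact}.

\begin{result}\label{R:nonunital}
Consider two mutually unbiased bases.
If $d=2$, then $\bP^{(\epsilon_0,\epsilon_1)}\in\Pre{2}$ if and only if Eq.~\eqref{Eq:region} holds.
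For every $d$, $\bP^{(\epsilon)}\in\Pre{d}$ implies
\begin{align}\label{Eq:nonunital}
\epsilon\ge\frac{2d}{2d+1}\cdot\frac{d}{2d+2}.
\end{align}
\end{result}
See Supplemental Material V for the proof.
For the Pauli pair, the threshold is thus exactly $1/3$ under arbitrary qubit pre-processing.
In higher dimensions, non-unital channels can lower it by at most a fraction $1/(2d+1)$.

\section{Discussions}
We have found the exact noise at which one instrument can imitate two mutually unbiased ones, with post-processing or with unital pre-processing (Result~\ref{R:exact}).
The no-go theorems of Ref.~\cite{HSC} extend, with explicit noise tolerance, to all complementary bases, to projectors of any rank, and to non-unital pre-processing (Results~\ref{R:all}--\ref{R:nonunital}).

Three questions remain open.
We do not know the exact threshold for bases that are not unbiased.
For $d\ge3$, we do not know whether the gap between Results~\ref{R:exact} and~\ref{R:nonunital} is real.
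We have also treated only two settings.
It would further be interesting to compare our thresholds with those of the bounded-memory models of Refs.~\cite{Sekatski,Kim}, where the outcome may be extracted from the quantum memory after $x$ is known.

\section{Appendix}
\subsection{Appendix A: Standard form of a simulation}
Given either Eq.~\eqref{Eq:post} or Eq.~\eqref{Eq:pre}, define the instrument
\begin{align}
\mathcal{G}_{ab}=\sum_\lambda P(a|0,\lambda)P(b|1,\lambda)\,\mathcal{G}_\lambda .
\end{align}
The two models then read
\begin{align}
\mathcal{E}_{a|0}&=\sum_b\mathcal{M}_0\circ\mathcal{G}_{ab},&\mathcal{E}_{b|1}&=\sum_a\mathcal{M}_1\circ\mathcal{G}_{ab};\label{Eq:stdpost}\\
\mathcal{E}_{a|0}&=\sum_b\mathcal{G}_{ab}\circ\mathcal{N}_0,&\mathcal{E}_{b|1}&=\sum_a\mathcal{G}_{ab}\circ\mathcal{N}_1.\label{Eq:stdpre}
\end{align}
Conversely, these are special cases of Eqs.~\eqref{Eq:post} and~\eqref{Eq:pre} with $\lambda=(a,b)$.
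We use this form in all proofs.

In q-compatibility~\cite{Buscemi}, the post-processing channel may depend on $\lambda$ and on the reported outcome as well as on $x$.
The instrument can draw $a$ and $b$ itself and write $(\lambda,a,b)$ into the memory for $\mathcal{M}_x$ to read.
Hence this extra dependence does not enlarge $\Post$.

\subsection{Appendix B: The optimal simulation}
Let the bases be mutually unbiased, and let $\Delta_0(\rho)=\sum_aP_a\rho P_a$ and $\Delta_1(\rho)=\sum_bQ_b\rho Q_b$.
These channels are unital, and $\Delta_0\circ\Delta_1=\Delta_1\circ\Delta_0=\tr(\cdot)\id/d$.
Write $g(\epsilon_0,\epsilon_1)$ for the left-hand side of Eq.~\eqref{Eq:region}.

First suppose $g=1$, and set $\mathcal{G}_{ab}(\rho)=K_{ab}\rho K_{ab}$ with $K_{ab}$ from Eq.~\eqref{Eq:Kraus}.
This is an instrument because $\sum_{a,b}K_{ab}^2=g\,\id$.
Summing over $b$ gives
\begin{align}
\sum_b\mathcal{G}_{ab}(\rho)=\epsilon_1P_a\rho P_a+\frac{\sqrt{\epsilon_0\epsilon_1}}{d}(P_a\rho+\rho P_a)+\frac{\epsilon_0}{d}\Delta_1(\rho).
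\end{align}
Composing with $\Delta_0$ on either side yields
\begin{align}
\left(\epsilon_1+\frac2d\sqrt{\epsilon_0\epsilon_1}\right)P_a\rho P_a+\epsilon_0\tr(\rho)\frac{\id}{d^2}=\mathcal{P}_{a|0}(\rho).
\end{align}
The case $x=1$ is symmetric.
So Eqs.~\eqref{Eq:stdpost} and~\eqref{Eq:stdpre} hold with $\mathcal{M}_x=\mathcal{N}_x=\Delta_x$.

With the same channels, the instrument $\mathcal{G}_{ab}=\tr(\cdot)\id/d^3$ simulates $\bP^{(1,1)}$.
Now take any point $e\neq(1,1)$ of the unit square with $g(e)\ge1$.
The ray from $(1,1)$ through $e$ leaves the square at a point with a zero coordinate, where $g\le1$.
By continuity, $e$ lies between $(1,1)$ and a point with $g=1$.
Since Eq.~\eqref{Eq:noisy} is affine in $(\epsilon_0,\epsilon_1)$, the corresponding mixture of the two instruments simulates the pair at $e$.
\hfill$\square$

\subsection{Appendix C: Simulation by guessing the setting}
Suppose $\epsilon_0+\epsilon_1\ge1$. The projectors may have any rank.
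Let the memory be $S$ together with a flag $y\in\{0,1,2\}$, and put $t_0=1-\epsilon_0$, $t_1=1-\epsilon_1$ and $t_2=\epsilon_0+\epsilon_1-1$.
Define three instruments on $S$ by
\begin{align}
\mathcal{G}^{(0)}_{ab}(\rho)=\frac{P_a\rho P_a}{n},\qquad\mathcal{G}^{(1)}_{ab}(\rho)=\frac{Q_b\rho Q_b}{n},\qquad\mathcal{G}^{(2)}_{ab}(\rho)=\tr(\rho)\frac{\id}{n^2d}.
\end{align}
For post-processing, take $\mathcal{G}_{ab}(\rho)=\sum_yt_y\,\mathcal{G}^{(y)}_{ab}(\rho)\otimes\proj{y}$.
The channel $\mathcal{M}_x$ reads the flag, keeps the state of $S$ if $y=x$, and otherwise replaces it by $\id/d$.
For pre-processing, take
\begin{align}
\mathcal{N}_x(\rho)=t_x\,\rho\otimes\proj{x}+\tr(\rho)\frac{\id}{d}\otimes\sum_{y\neq x}t_y\proj{y},
\end{align}
which is balanced, and let the instrument read the flag and apply $\mathcal{G}^{(y)}_{ab}$.
In both cases, the branch $y=x$ has probability $1-\epsilon_x$ and performs the ideal instrument.
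The other branches return a uniform outcome and the state $\id/d$.
Hence $\bP^{(\epsilon_0,\epsilon_1)}\in\Post\cap\Bal$.
\hfill$\square$

\subsection{Appendix D: A tight linear witness}
Let the bases be mutually unbiased, and define
\begin{align}
T_a=\frac{2}{d+1}P_a+2(\id-P_a).
\end{align}
Since $\bra{q_b}T_a^{-1}\ket{q_b}=(d+1)/(2d)+(d-1)/(2d)=1$, we have
\begin{align}\label{Eq:T}
Q_b\le T_a\quad\forall\,a,b,\qquad\tr\,T_a=\frac{2d^2}{d+1}.
\end{align}
We claim that every $\bE\in\Post$ obeys
\begin{align}\label{Eq:witness}
\sum_b\tr\big[\mathcal{E}_{b|1}(Q_b)\big]\le\sum_a\tr\big[(\id-P_a)\,\mathcal{E}_{a|0}(\id)\big]+\sum_a\tr\big[P_a\,\mathcal{E}_{a|0}(T_a)\big].
\end{align}
Both channels preserve the trace, so the left-hand side equals $\sum_{a,b}\tr[\mathcal{M}_0\circ\mathcal{G}_{ab}(Q_b)]$.
Insert $\id=(\id-P_a)+P_a$ into each trace.
Use $Q_b\le\id$ in the first part and $Q_b\le T_a$ in the second, and then sum over $b$.
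This proves Eq.~\eqref{Eq:witness}.

For $\bP^{(\epsilon)}$, the inequality reads $d-(d-1)\epsilon\le(d-1)\epsilon+2d/(d+1)$.
It is violated exactly when $\epsilon<d/(2d+2)$.
Testing it requires only preparing basis states and measuring the output in the first basis.
\hfill$\square$

\section{Supplemental Material}
\subsection{Supplemental Material I: Two lemmas}
The first lemma lets us treat post-processing and balanced pre-processing together.
A dagger on a map denotes its Hilbert--Schmidt adjoint.

\begin{lemma}\label{L:refine}
Let the projectors have any rank, and let $\bP^{(\epsilon_0,\epsilon_1)}\in\Post\cup\Bal$.
Then there are completely positive maps $\Phi_{ab}$ and $\Psi_{ab}$ on $S$ such that
\begin{align}\label{Eq:refine}
\sum_b\Phi_{ab}=\mathcal{P}_{a|0},\qquad\sum_a\Psi_{ab}=\mathcal{P}_{b|1},\qquad\Phi_{ab}(\id)=\Psi_{ab}(\id)\quad\forall\,a,b.
\end{align}
\end{lemma}
\begin{proof}
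For balanced pre-processing, take $\Phi_{ab}=\mathcal{G}_{ab}\circ\mathcal{N}_0$ and $\Psi_{ab}=\mathcal{G}_{ab}\circ\mathcal{N}_1$.
The first two identities are Eq.~\eqref{Eq:stdpre}, and the third follows from $\mathcal{N}_0(\id)=\mathcal{N}_1(\id)$.

For post-processing, take $\Phi_{ab}=\mathcal{G}_{ab}^\dagger\circ\mathcal{M}_0^\dagger$ and $\Psi_{ab}=\mathcal{G}_{ab}^\dagger\circ\mathcal{M}_1^\dagger$.
Every map in Eq.~\eqref{Eq:noisy} is its own adjoint, so the first two identities are the adjoint of Eq.~\eqref{Eq:stdpost}.
The third holds because both $\mathcal{M}_x^\dagger$ are unital.
\end{proof}

The second lemma is a weighted form of Samuelson's inequality~\cite{Samuelson}.

\begin{lemma}\label{L:centred}
Let $w_a>0$ have sum $W$, and let the vectors $\ket{z_a}$ satisfy $\sum_aw_a\ket{z_a}=0$.
Then, for every $a$,
\begin{align}
\proj{z_a}\le\left(\frac{1}{w_a}-\frac1W\right)\sum_{a'}w_{a'}\proj{z_{a'}} .
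\end{align}
\end{lemma}
\begin{proof}
Fix a vector $\ket{\psi}$, and put $\xi_a=\langle\psi|z_a\rangle$ and $s=\sum_aw_a|\xi_a|^2$.
Since $w_a\xi_a=-\sum_{a'\neq a}w_{a'}\xi_{a'}$, the Cauchy--Schwarz inequality gives $w_a^2|\xi_a|^2\le(W-w_a)(s-w_a|\xi_a|^2)$.
This rearranges to $w_aW|\xi_a|^2\le(W-w_a)s$, which is the claim evaluated on $\ket{\psi}$.
\end{proof}

\subsection{Supplemental Material II: Proofs of Results~\ref{R:exact} and~\ref{R:all}}
\subsubsection{Proof of Result~\ref{R:all}}
\begin{proof}
Take the maps of Lemma~\ref{L:refine}, and define the positive semi-definite operators
\begin{align}
X_{ab}=\Phi_{ab}(P_a),\qquad Y_{ab}=\Phi_{ab}(\id-P_a).
\end{align}
In a post-processing model, they separate the outcome $(a,b)$ according to whether the output for $x=0$ is found in $P_a$.
Equations~\eqref{Eq:noisy} and~\eqref{Eq:refine} give
\begin{align}
\sum_bX_{ab}&=(1-\epsilon_0)P_a+\frac{\epsilon_0}{d^2}\id,\label{Eq:X}\\
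\sum_bY_{ab}&=\frac{(d-1)\epsilon_0}{d^2}\id,\label{Eq:Y}\\
\sum_a(X_{ab}+Y_{ab})&=(1-\epsilon_1)Q_b+\frac{\epsilon_1}{d}\id.\label{Eq:XY}
\end{align}
Evaluating Eq.~\eqref{Eq:XY} on $\ket{q_b}$ and summing over $b$ gives $\sum_{a,b}\bra{q_b}(X_{ab}+Y_{ab})\ket{q_b}=d-(d-1)\epsilon_1$.
By Eq.~\eqref{Eq:Y}, the $Y_{ab}$ contribute at most $\sum_{a,b}\tr\,Y_{ab}=(d-1)\epsilon_0$.
Hence
\begin{align}\label{Eq:lower}
d-(d-1)(\epsilon_0+\epsilon_1)\le\sum_{a,b}\bra{q_b}X_{ab}\ket{q_b}.
\end{align}

To bound the right-hand side, we split $\ket{q_b}$ into a part orthogonal to $\ket{p_a}$ and a part orthogonal to $\ket{q_b}$.
On these parts, only the noise terms of Eqs.~\eqref{Eq:X} and~\eqref{Eq:XY} survive.
Let $w_{ab}=1-c_{ab}\ge1-c>0$, and define
\begin{align}
\ket{y_{ab}}=\frac{(\id-P_a)\ket{q_b}}{w_{ab}},\qquad\ket{z_{ab}}=\frac{(\id-Q_b)P_a\ket{q_b}}{w_{ab}}.
\end{align}
Using $Q_bP_a\ket{q_b}=c_{ab}\ket{q_b}$, we find
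\begin{align}
\ket{y_{ab}}+\ket{z_{ab}}=\ket{q_b},\qquad\langle y_{ab}|y_{ab}\rangle=\frac{1}{w_{ab}},\qquad\langle z_{ab}|z_{ab}\rangle=\frac{c_{ab}}{w_{ab}}.
\end{align}

({\em The part orthogonal to $\ket{p_a}$})
We have $\proj{y_{ab}}\le(\id-P_a)/(1-c)$.
By Eq.~\eqref{Eq:X},
\begin{align}\label{Eq:ypart}
\sum_{a,b}\bra{y_{ab}}X_{ab}\ket{y_{ab}}\le\frac{1}{1-c}\sum_a\frac{\epsilon_0}{d^2}\tr(\id-P_a)=\frac{(d-1)\epsilon_0}{d(1-c)}\le\kappa\epsilon_0 .
\end{align}
The last step holds because $\kappa-\frac{d-1}{d(1-c)}=\frac{1}{d(1-c)}-\frac{1}{d-1}$, which is non-negative for $c\ge1/d$.

({\em The part orthogonal to $\ket{q_b}$})
Fix $b$ and let $Z_b=\sum_aw_{ab}\proj{z_{ab}}$.
Then $Z_bQ_b=0$ and $\tr\,Z_b=\sum_ac_{ab}=1$.
Moreover, $\sum_aw_{ab}=d-1$ and $\sum_aw_{ab}\ket{z_{ab}}=(\id-Q_b)\ket{q_b}=0$.
Lemma~\ref{L:centred} thus gives $\proj{z_{ab}}\le\kappa Z_b$ for every $a$.
By Eq.~\eqref{Eq:XY} and $Y_{ab}\ge0$,
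\begin{align}\label{Eq:zpart}
\sum_{a,b}\bra{z_{ab}}X_{ab}\ket{z_{ab}}\le\kappa\sum_b\tr\left[Z_b\left((1-\epsilon_1)Q_b+\frac{\epsilon_1}{d}\id\right)\right]=\kappa\epsilon_1 .
\end{align}

Now apply the triangle inequality to $\bigoplus_{a,b}X_{ab}^{1/2}\ket{y_{ab}}$ and $\bigoplus_{a,b}X_{ab}^{1/2}\ket{z_{ab}}$.
With Eqs.~\eqref{Eq:ypart} and~\eqref{Eq:zpart}, it gives
\begin{align}
\sum_{a,b}\bra{q_b}X_{ab}\ket{q_b}\le\kappa\left(\sqrt{\epsilon_0}+\sqrt{\epsilon_1}\right)^2 .
\end{align}
Together with Eq.~\eqref{Eq:lower}, this is Eq.~\eqref{Eq:general}.

For equal noise, Eq.~\eqref{Eq:general} reads $\epsilon\ge d/(2d-2+4\kappa)$.
Since $1\le\kappa<1/(1-c)$,
\begin{align}
\frac12-\frac{d}{2d-2+4\kappa}=\frac{2\kappa-1}{2d-2+4\kappa}<\frac{\kappa}{d}<\frac{1}{d(1-c)},
\end{align}
which proves the claim about Eq.~\eqref{Eq:half}.
The converse for $\epsilon\ge1/2$ is shown in Appendix C.
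\end{proof}

\subsubsection{Proof of Result~\ref{R:exact}}
\begin{proof}
For mutually unbiased bases $\kappa=1$, and Eq.~\eqref{Eq:general} becomes $d(\epsilon_0+\epsilon_1)+2\sqrt{\epsilon_0\epsilon_1}\ge d$.
So Eq.~\eqref{Eq:region} is necessary for membership in $\Post$, in $\Bal$, and in its subset $\Uni$.
By Appendix B, it is sufficient for membership in $\Post$ and $\Uni$, and hence in $\Bal$.
\end{proof}

\subsection{Supplemental Material III: Proof of Result~\ref{R:rank}}
\begin{proof}
If $h=\infty$, then every $Q_b$ lies below some $P_a$.
Both sets consist of $n$ non-zero projectors summing to $\id$, so they would coincide.
Hence $h<\infty$.

Fix a label $b$ that attains the minimum in Eq.~\eqref{Eq:h}, and write $r=\tr\,Q_b$ and $\delta_a=\|Q_b(\id-P_a)\|>0$.
Take the maps of Lemma~\ref{L:refine}, and let $\{L_{a\mu}\}_\mu$ be Kraus operators of $\Psi_{ab}$.
Together, $\{L_{a\mu}\}_{a,\mu}$ is a Kraus representation of $\mathcal{P}_{b|1}$.
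Another one consists of $\sqrt{1-\epsilon_1}\,Q_b$ and the operators $\sqrt{\epsilon_1/(nd)}\,\ket{i}\bra{j}$, where $\{\ket{i}\}_i$ is an orthonormal basis.
Two Kraus representations of a map give the same Choi operator, so every operator $R$ satisfies
\begin{align}\label{Eq:form}
\sum_{a,\mu}\big|\tr(RL_{a\mu})\big|^2=(1-\epsilon_1)\big|\tr(RQ_b)\big|^2+\frac{\epsilon_1}{nd}\tr(R^\dagger R).
\end{align}
Put $\tau_{a\mu}=\tr(Q_bL_{a\mu})/r$.
Choosing $R=Q_b/r$ gives
\begin{align}\label{Eq:tau}
\sum_{a,\mu}|\tau_{a\mu}|^2\ge1-\epsilon_1 .
\end{align}

For each $a$, choose a unit vector $\ket{m_a}$ with $P_a\ket{m_a}=0$ and $\|Q_b\ket{m_a}\|=\delta_a$.
Define the unit vector $\ket{m'_a}=Q_b\ket{m_a}/\delta_a$ and the operator
\begin{align}
R_a=\ket{m'_a}\bra{m_a}-\frac{\delta_a}{r}Q_b .
\end{align}
Then $\tr(R_aQ_b)=0$ and $\tr(R_a^\dagger R_a)=1-\delta_a^2/r\le1$.
Equation~\eqref{Eq:form} therefore implies
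\begin{align}\label{Eq:R}
\sum_\mu\big|\tr(R_aL_{a\mu})\big|^2\le\frac{\epsilon_1}{nd}.
\end{align}
Next, Lemma~\ref{L:refine} gives $\Psi_{ab}(\id)=\Phi_{ab}(\id)\le\mathcal{P}_{a|0}(\id)=(1-\epsilon_0)P_a+\epsilon_0\id/n$.
Hence
\begin{align}\label{Eq:m}
\sum_\mu\big|\bra{m_a}L_{a\mu}\ket{m'_a}\big|^2\le\bra{m_a}\Psi_{ab}(\id)\ket{m_a}\le\frac{\epsilon_0}{n}.
\end{align}
By construction, $\delta_a\tau_{a\mu}=\bra{m_a}L_{a\mu}\ket{m'_a}-\tr(R_aL_{a\mu})$.
The triangle inequality, with Eqs.~\eqref{Eq:R} and~\eqref{Eq:m}, yields
\begin{align}
\sum_\mu|\tau_{a\mu}|^2\le\frac{1}{n\delta_a^2}\left(\sqrt{\epsilon_0}+\sqrt{\epsilon_1/d}\right)^2 .
\end{align}
Summing over $a$ and using Eq.~\eqref{Eq:tau} proves Eq.~\eqref{Eq:rank}.
Setting $\epsilon_0=\epsilon_1$ gives the last claim.
\end{proof}

\subsection{Supplemental Material IV: Proof of Result~\ref{R:memory}}
\begin{proof}
({\em Upper bound})
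A smaller memory can be embedded in a larger one, so assume that its dimension is exactly $D$.
On the memory, define
\begin{align}
A_a=\sum_b\mathcal{G}_{ab}^\dagger(P_a),\qquad B_b=\sum_a\mathcal{G}_{ab}^\dagger(Q_b),\qquad A=\sum_aA_a,\qquad B=\sum_bB_b .
\end{align}
The map $\sum_{a,b}\mathcal{G}_{ab}^\dagger$ is unital, and $\|P_a+Q_b\|=1+\sqrt{c_{ab}}$.
Therefore
\begin{align}\label{Eq:AB}
0\le A\le\id,\qquad0\le B\le\id,\qquad A+B\le(1+\sqrt c)\,\id .
\end{align}
Let $\Pi_0$ be a projector of rank $d$ whose range contains a top eigenvector of each of the $d$ operators $A_a$.
Then $\|A_a\|\le\tr(\Pi_0A_a)$.
Choose $\Pi_1$ in the same way for the $B_b$.
Since $\mathcal{N}_0(P_a)$ and $\mathcal{N}_1(Q_b)$ are states,
\begin{align}
2dF(\bE)=\sum_a\tr[A_a\mathcal{N}_0(P_a)]+\sum_b\tr[B_b\mathcal{N}_1(Q_b)]\le\tr(\Pi_0A)+\tr(\Pi_1B).
\end{align}
The ranges of $\Pi_0$ and $\Pi_1$ share a subspace of dimension $k=2d-D$.
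Let $\Pi$ project onto it.
Each $\Pi_x-\Pi$ is a projector of rank $d-k$, so Eq.~\eqref{Eq:AB} gives
\begin{align}
2dF(\bE)\le2(d-k)+\tr[\Pi(A+B)]\le2d-k(1-\sqrt c).
\end{align}
This is Eq.~\eqref{Eq:memory}.

({\em Attainment})
Take a memory with $k$ shared levels $\ket{j}$, for $1\le j\le k$, and $2(d-k)$ private levels $\ket{j,x}$, for $k<j\le d$ and $x=0,1$.
Its dimension is $2d-k=D$.
The channel $\mathcal{N}_x$ measures the $x$-th basis.
On outcome $j$, it prepares $\ket{j}$ if $j\le k$ and $\ket{j,x}$ otherwise.
The instrument reads the level and reports $a=b=j$.
On a private level, it prepares the $j$-th vector of the $x$-th basis.
On a shared level, it prepares the top eigenvector of $P_j+Q_j$, whose fidelities with $P_j$ and $Q_j$ sum to $1+\sqrt{c_{jj}}$.
For mutually unbiased bases, this gives equality in Eq.~\eqref{Eq:memory}.

({\em Exact simulation})
For $D=2d$ all levels are private, and the construction reproduces $\bP^{(0)}$ for any two bases.
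For $D<2d$ and $c<1$, Eq.~\eqref{Eq:memory} gives $F<1$, so $\bP^{(0)}\notin\Pre{D}$.
\end{proof}

\subsection{Supplemental Material V: Proof of Result~\ref{R:nonunital}}
\begin{proof}
({\em Qubits})
Equation~\eqref{Eq:region} is sufficient because $\Uni\subseteq\Pre{2}$.
For necessity, suppose Eq.~\eqref{Eq:stdpre} holds with a qubit memory.
If the channels are balanced, Result~\ref{R:exact} applies.
If some $\epsilon_x=1$, Eq.~\eqref{Eq:region} is trivial.
So assume $\mathcal{N}_0(\id)\neq\mathcal{N}_1(\id)$ and $v_x=1-\epsilon_x>0$ for both $x$.
We show that $v_0+v_1\le1$, which implies Eq.~\eqref{Eq:region}.

Let $\Lambda=\sum_{a,b}\mathcal{G}_{ab}$.
This qubit channel acts on traceless operators as $\Lambda(u\cdot\sigma)=(Mu)\cdot\sigma$, where $M$ is a real $3\times3$ matrix and $\sigma$ is the vector of Pauli matrices.
We have $\Lambda\circ\mathcal{N}_x=\sum_a\mathcal{P}_{a|x}$, and this map is unital.
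Hence $\Lambda$ annihilates the non-zero traceless Hermitian operator $\mathcal{N}_0(\id)-\mathcal{N}_1(\id)$, and $M$ is singular.

We first bound the trace norm of $M$ from above, by a standard consequence of complete positivity (see, e.g., Ref.~\cite{Ruskai}).
Since $M$ is singular, $M=O_1\,{\rm diag}(s_1,s_2,0)\,O_2$ with $s_1,s_2\ge0$ and rotations $O_1,O_2\in SO(3)$.
Composing $\Lambda$ with suitable unitaries gives a channel with matrix ${\rm diag}(-s_1,-s_2,0)$.
Its entanglement fidelity is $(1-s_1-s_2)/4$, which must be non-negative.
Thus $\|M\|_1=s_1+s_2\le1$.

For a lower bound, write $P_1-P_2=e_0\cdot\sigma$ and $Q_1-Q_2=e_1\cdot\sigma$.
The vectors $e_0,e_1$ are orthonormal because the bases are unbiased.
The operator $\mathcal{N}_x(e_x\cdot\sigma)$ is a difference of two qubit states, so it equals $u_x\cdot\sigma$ with $|u_x|\le1$.
Equation~\eqref{Eq:noisy} gives $Mu_x=v_xe_x$, so $u_0$ and $u_1$ are linearly independent.
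Form the $3\times2$ matrices $U=(u_0\;u_1)$ and $E=(e_0\;e_1)$, and let $\Gamma=U^TU$.
Both $E$ and $U\Gamma^{-1/2}$ are isometries, and $E^TMU={\rm diag}(v_0,v_1)$.
Therefore
\begin{align}
\|M\|_1\ge\tr\big(E^TMU\Gamma^{-1/2}\big)=\sum_xv_x\big(\Gamma^{-1/2}\big)_{xx}\ge\sum_xv_x(\Gamma_{xx})^{-1/2}\ge v_0+v_1 ,
\end{align}
where we used Jensen's inequality and $\Gamma_{xx}=|u_x|^2\le1$.
Hence $v_0+v_1\le1$.

({\em All dimensions})
Suppose Eq.~\eqref{Eq:stdpre} holds for $\bP^{(\epsilon)}$ with a memory of dimension at most $d$.
Define $X_{ab}=\mathcal{G}_{ab}(\mathcal{N}_0(P_a))$ and $X'_{ab}=\mathcal{G}_{ab}(\mathcal{N}_1(Q_b))$.
Then
\begin{align}\label{Eq:XX}
\sum_bX_{ab}=(1-\epsilon)P_a+\frac{\epsilon}{d^2}\id,\qquad\sum_aX'_{ab}=(1-\epsilon)Q_b+\frac{\epsilon}{d^2}\id .
\end{align}
Every state is bounded by the identity, so both $X_{ab}$ and $X'_{ab}$ are bounded by $\mathcal{G}_{ab}(\id)$.
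Since $\sum_{a,b}\mathcal{G}_{ab}$ preserves the trace,
\begin{align}\label{Eq:dim}
d\ge\sum_{a,b}\tr\big[\mathcal{G}_{ab}(\id)\big]\ge\sum_{a,b}\Big(\tr\big[(\id-Q_b)X_{ab}\big]+\tr\big[Q_bX'_{ab}\big]\Big).
\end{align}
Equation~\eqref{Eq:XX} gives $\sum_{a,b}\tr\,X_{ab}=d(1-\epsilon)+\epsilon$ and $\sum_{a,b}\tr(Q_bX'_{ab})=d(1-\epsilon)+\epsilon/d$.
By Eq.~\eqref{Eq:T},
\begin{align}
\sum_{a,b}\tr(Q_bX_{ab})\le\sum_a\tr\left[T_a\left((1-\epsilon)P_a+\frac{\epsilon}{d^2}\id\right)\right]=\frac{2d}{d+1}.
\end{align}
Substituting these into Eq.~\eqref{Eq:dim} gives $d\ge2d(1-\epsilon)+\epsilon+\epsilon/d-2d/(d+1)$, that is,
\begin{align}
\frac{(2d+1)(d-1)}{d}\,\epsilon\ge\frac{d(d-1)}{d+1}.
\end{align}
This is Eq.~\eqref{Eq:nonunital}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Guhne} O. G\"uhne, E. Haapasalo, T. Kraft, J.-P. Pellonp\"a\"a, and R. Uola, Colloquium: Incompatible measurements in quantum information science, Rev. Mod. Phys. {\bf 95}, 011003 (2023).
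\bibitem{Invitation} T. Heinosaari, T. Miyadera, and M. Ziman, An invitation to quantum incompatibility, J. Phys. A {\bf 49}, 123001 (2016).
\bibitem{HMR} T. Heinosaari, T. Miyadera, and D. Reitzner, Strongly incompatible quantum devices, Found. Phys. {\bf 44}, 34 (2014).
\bibitem{Mitra} A. Mitra and M. Farkas, Compatibility of quantum instruments, Phys. Rev. A {\bf 105}, 052202 (2022).
\bibitem{Buscemi} F. Buscemi, K. Kobayashi, S. Minagawa, P. Perinotti, and A. Tosini, Unifying different notions of quantum incompatibility into a strict hierarchy of resource theories of communication, Quantum {\bf 7}, 1035 (2023).
\bibitem{LS} L. Lepp\"aj\"arvi and M. Sedl\'ak, Incompatibility of quantum instruments, Quantum {\bf 8}, 1246 (2024).
\bibitem{Khandelwal} S. Khandelwal and A. Tavakoli, Simulating quantum instruments with projective measurements and quantum post-processing, arXiv:2503.00956.
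\bibitem{Sekatski} P. Sekatski, The bottleneck dimension of quantum operations, arXiv:2608.25010.
\bibitem{Kim} C. Kim, Y. Zhang, E. Chitambar, M. Junge, and F. Leditzky, Compatibility of quantum instruments, arXiv:2609.40266.
\bibitem{HSC} C.-Y. Hsieh, M. Song, and S.-L. Chen, No-go theorems on simulating uncertainty principle's signatures, arXiv:2606.05884.
\bibitem{Busch} P. Busch, Unsharp reality and joint measurements for spin observables, Phys. Rev. D {\bf 33}, 2253 (1986).
\bibitem{CHT12} C. Carmeli, T. Heinosaari, and A. Toigo, Informationally complete joint measurements on finite quantum systems, Phys. Rev. A {\bf 85}, 012109 (2012).
\bibitem{CHT19} C. Carmeli, T. Heinosaari, and A. Toigo, Quantum incompatibility witnesses, Phys. Rev. Lett. {\bf 122}, 130402 (2019).
\bibitem{DSFB} S. Designolle, P. Skrzypczyk, F. Fr\"owis, and N. Brunner, Quantifying measurement incompatibility of mutually unbiased bases, Phys. Rev. Lett. {\bf 122}, 050402 (2019).
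\bibitem{MLH} A. Mu\~noz-Moller, L. Lepp\"aj\"arvi, and T. Heinosaari, Adversarial information gain in non-ideal quantum measurements, arXiv:2602.20941.
\bibitem{Cerf} N. J. Cerf, Asymmetric quantum cloning in any dimension, J. Mod. Opt. {\bf 47}, 187 (2000).
\bibitem{HSTZ} T. Heinosaari, J. Schultz, A. Toigo, and M. Ziman, Maximally incompatible quantum observables, Phys. Lett. A {\bf 378}, 1695 (2014).
\bibitem{DFK} S. Designolle, M. Farkas, and J. Kaniewski, Incompatibility robustness of quantum measurements: a unified framework, New J. Phys. {\bf 21}, 113053 (2019).
\bibitem{Samuelson} P. A. Samuelson, How deviant can you be?, J. Am. Stat. Assoc. {\bf 63}, 1522 (1968).
\bibitem{Ruskai} M. B. Ruskai, Qubit entanglement breaking channels, Rev. Math. Phys. {\bf 15}, 643 (2003).
\end{thebibliography}

\end{document}
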